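\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\gp{\mathrm{gp}}
\DeclareMathOperator{\asr}{asr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}
\title{Bundles of finite rank over rig categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic $K$-theory, 2-vector bundles, bimonoidal categories, stable rank}

\begin{abstract}
Baas, Dundas, Richter and Rognes proved that stable bundles over a rig
category $\R$ agree with stable bundles over its ring spectrum $H\R$, when
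$\R$ is a groupoid with faithful translations. We compare bundles of a
fixed rank $n$. If $\pi_0\R$ is commutative or additively cancellative, and
$\pi_0H\R$ has absolute stable rank at most $s$, then
$|BGL_n(\R)|\to BGL_n(H\R)$ is $(n-s)$-connected. This bound is optimal for
all $n\geq s\geq1$. Without commutativity or cancellation we obtain a linear
range of smaller slope, and the stable equivalence holds for every rig
category.

The proof treats the homotopy fiber as a space of cones, and resolves each
cone by the unimodular sequences in its interior.
\end{abstract}
\maketitle

\section{Introduction and main result}

A theorem about stable bundles often has a counterpart for bundles of a fixed
rank, valid once the rank is large compared with the dimension of the base.
In this paper we find such a counterpart for the comparison between bundles
over a rig category and bundles over its ring spectrum.

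Let $\R$ be a rig category, and let $H\R$ be the ring spectrum obtained from
it by additive group completion. A matrix over $\R$ is weakly invertible if it
becomes invertible over $\pi_0H\R$. Baas, Dundas and Rognes \cite{BDR} used
the monoidal categories $GL_n(\R)$ of such matrices to classify $2$-vector
bundles and to define a $K$-theory space $\mathcal K(\R)$. Group completion
gives maps
$$c_n\colon |BGL_n(\R)|\longrightarrow BGL_n(H\R).$$

Baas, Dundas, Richter and Rognes \cite[Theorem 1.1]{BDRR} proved that the
colimit of the $c_n$ is a weak equivalence if $\R$ is a groupoid and all the
functors $X\oplus(-)$ are faithful. They used the ring completion of
\cite{BDRR1}, and showed that the homotopy fiber of $c_n$ can be contracted
in that of $c_{2n}$. They expected their two hypotheses to be removable. Their
argument gives no connectivity estimate for an individual map $c_n$.

Such an estimate needs a finiteness condition, see Remark~\ref{rem:infinite}.
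A ring $B$ has \emph{absolute stable rank} at most $s\geq1$, written
$\asr B\leq s$, if for all $a_0,\dots,a_s\in B$ there are $t_1,\dots,t_s\in B$
such that every maximal left ideal containing $a_1+t_1a_0,\dots,a_s+t_sa_0$
contains $a_0$. Restricting to those $a_0,\dots,a_s$ that generate $B$ as a
left ideal gives the stable rank condition of Bass \cite{Bass}. Magurn,
van der Kallen and Vaserstein \cite{MKV} proved that $\asr B\leq d+1$ if $B$
is a module-finite algebra over a commutative ring whose maximal spectrum is
noetherian of dimension $d$.

\begin{thm}\label{thm:main}
Let $\R$ be a small topological rig category.
\begin{enumerate}
\item Stabilization induces a null-homotopic map from the homotopy fiber of
$c_n$ to that of $c_{n+1}$. Hence $|BGL(\R)|\simeq BGL(H\R)$ and
$\mathcal K(\R)\simeq K(H\R)$.
\item If $\asr\pi_0H\R\leq s$, then $c_n$ is
$\lfloor (n-s)/3\rfloor$-connected.
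\item If $\asr\pi_0H\R\leq s$, and the rig $\pi_0\R$ is commutative or
additively cancellative, then $c_n$ is $(n-s)$-connected.
\end{enumerate}
The bound in \textup{(3)} is optimal. For each $s\geq1$ there is a discrete,
commutative, additively cancellative rig $\R$ with $\asr\pi_0H\R=s$ such that
$c_n$ fails to be $(n-s+1)$-connected for every $n\geq s$.
\end{thm}

\begin{add}
In the situation of \textup{(3)}, every $H\R$-bundle of rank $n$ over a CW
complex of dimension at most $n-s$ comes from an $\R$-bundle of the same rank.
In dimensions less than $n-s$, its classifying map to $|BGL_n(\R)|$ is unique
up to homotopy.
\end{add}

The condition on $\pi_0\R$ in (3) holds for all symmetric or braided
bimonoidal categories, and for all the examples listed in \cite{BDRR}. Here
are some values of $s$; in each case the morphisms are the isomorphisms.
\begin{itemize}
\item For complex or real vector spaces, and for finite sets, we have
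$\pi_0H\R=\mathbb Z$, and $s=2$ will do.
\item For finitely generated projective modules over a commutative ring with
connected spectrum, cancellation can fail. However, $K_0$ modulo its
nilradical is $\mathbb Z$, so $s=2$ will do, whatever the dimension of the
ring.
\item For a fusion category, $\pi_0\R$ need not be commutative. It is
cancellative, and its ring completion is finite over $\mathbb Z$. Again we
can take $s=2$.
\item For complex representations of a compact connected Lie group of rank
$r$, the ring $\pi_0H\R$ is noetherian of dimension $r+1$, and we can take
$s=r+2$.
\end{itemize}
Two questions are left open. We do not know whether the bound in (3) holds in
the generality of (2). Nor do we know whether Bass' stable rank can always
replace the absolute one; see Remark~\ref{rem:bass}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
As in \cite{BDRR}, the homotopy fiber of $c_n$ is a one-sided bar
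construction. We regard it as the classifying space of a category of
\emph{frames}. For the discrete rig of non-negative real numbers, this
category is equivalent to the poset of full-dimensional simplicial cones in
$\mathbb R^n$, and this is a good case to keep in mind.

A unimodular sequence $\sigma$ can span a face of a cone, or it can lie in the
interior of a cone. The argument plays these two positions against each other.
\begin{itemize}
\item The frames having $\sigma$ as a face form a space of frames of lower
rank (Lemma~\ref{lem:quotient}).
\item Up to homotopy, all of these fit inside a single frame that has $\sigma$
in its interior. This already proves part (1).
\item The unimodular sequences in the interior of a given frame form a highly
connected space (Corollary~\ref{cor:S}). We prove this by adapting an argument
of van der Kallen \cite{vdK}.
\end{itemize}
The first and third points allow an induction on the rank, in the manner of
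Quillen's approach to homological stability. This induction loses one degree
of connectivity at each step, and the second point recovers it.

When addition is not cancellative, dividing a free module by an interior
vector need not make it grouplike. For this reason the induction has to treat
frames in a larger class of modules.

\subsection{Plan}
Section~\ref{sec:matrices} fixes the setting, and Section~\ref{sec:bar}
introduces frames and proves part (1). Section~\ref{sec:unimodular} concerns
unimodular sequences. Parts (3) and (2) are proved in
Section~\ref{sec:connectivity}, and optimality in Section~\ref{sec:sharp}.

We use $\infty$-categories, so fibers, colimits and orbits are taken in the
homotopical sense. A map is $k$-connected if its fibers are $(k-1)$-connected.
A space is $(-1)$-connected if it is non-empty, and every space is
$k$-connected for $k\leq-2$.

\section{Weakly invertible matrices and modules}\label{sec:matrices}

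By work of Gepner, Groth and Nikolaus \cite{GGN}, $E_\infty$-spaces have a
closed symmetric monoidal tensor product, and group completion is a symmetric
monoidal localization onto connective spectra. A \emph{rig space} is an
associative algebra $R$ for this tensor product. Its group completion
$A=R^\gp$ is a connective ring spectrum. We write
$$\Lambda=\pi_0R,\qquad B=\pi_0A,\qquad
B_+=\text{the image of $\Lambda$ in $B$}.$$
Thus $B=B_+-B_+$. A bar will denote the image of an element in a group
completion.

Modules are right $R$-modules. Finite sums and products of modules agree, the
space $\Map(R^n,Q)$ is $Q^n$, and geometric realizations are computed on
underlying spaces. The grouplike modules are the connective $A$-modules.
Equations between elements of $Q$ are meant in $\pi_0Q$, and an element of $Q$
is \emph{invertible} if it has an additive inverse. A \emph{submodule} is the
union of the components in a $\Lambda$-submodule of $\pi_0Q$.

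We write $Q/\sigma$ for the cofiber of a map $\sigma\colon R^p\to Q$. The map
$Q\to Q/\sigma$ is onto on $\pi_0$, and every additive summand of an element
in the image of $\sigma$ becomes invertible in $Q/\sigma$. In particular,
$R^n/\sigma$ is grouplike if some column of $\sigma$ has all its entries in
$1+\Lambda$. This is the mechanism behind the Grayson--Quillen model for group
completion \cite{G}.

\begin{defn}
The monoid $GL_n(R)\subset\Map(R^n,R^n)$ consists of the maps that become
equivalences after group completion, that is, of the matrices that are
invertible over $B$.
\end{defn}

The classifying space $R=|\R|$ of a rig category is a rig space, and we use
$A=R^\gp$ as our model for $H\R$; compare \cite[Section 8]{GGN}. Then
$|GL_n(\R)|=GL_n(R)$, and $c_n$ is the map $BGL_n(R)\to BGL_n(A)$. We prove
parts (1)--(3) for an arbitrary rig space $R$.

If $B=0$, then $GL_n(R)$ is the whole endomorphism monoid of $R^n$. The zero
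transformation from the constant functor to the identity then contracts
$BGL_n(R)$, and $c_n$ is an equivalence. So we assume that $B\neq0$.

Call a two-sided ideal $I\subset\Lambda$ \emph{dense} if it contains elements
$x,y$ with $\bar x-\bar y=1$. Products of dense ideals are dense. We write
$I^{\oplus n}\subset R^n$ for the submodule of vectors with entries in $I$.

\begin{lem}\label{lem:dense}
Let $Q'\subset Q$ be a submodule with $QI\subset Q'$ for a dense ideal $I$.
Then $Q'^{\gp}\to Q^\gp$ is an equivalence. In particular,
$(I^{\oplus n})^\gp\simeq A^n$.
\end{lem}
\begin{proof}
Right multiplication by $x$ and by $y$ defines two $E_\infty$-maps $Q\to Q'$.
The difference of their group completions is an inverse, since both composites
are multiplication by $\bar x-\bar y=1$.
\end{proof}

\section{Frames and the one-sided bar construction}\label{sec:bar}

\begin{defn}
A \emph{frame} of rank $n$ in a module $Q$ is a map $C\to Q$, with
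$C\simeq R^n$, that becomes an equivalence after group completion. The frames
span a full subcategory $\F_n(Q)$ of the category of modules over $Q$.

For $\sigma\colon R^p\to Q$, let $\F_n(Q;\sigma)$ be the category of
factorizations $R^p\rightarrowtail D\to Q$ of $\sigma$ through a frame of rank
$n$. Here $\rightarrowtail$ denotes a map that is equivalent under $R^p$ to
the standard inclusion $R^p\to R^p\oplus R^{n-p}$. The classifying spaces of
these categories are $F_n(Q)$ and $F_n(Q;\sigma)$.
\end{defn}

The space $F_n(Q)$ is the orbit space of $GL_n(R)$ acting on those components
of $Q^n$ that give bases of $Q^\gp$. In particular,
$$F_n(A^n)\simeq B(GL_n(A),GL_n(R),*)$$
is the fiber of $c_n$; compare \cite[Proposition 3.8]{BDRR}. On the other
hand, $F_n(R^n)$ is contractible, since $\F_n(R^n)$ has a terminal object.

\begin{lem}\label{lem:quotient}
For every $\sigma\colon R^p\to Q$, the functor $D\mapsto D/R^p$ induces an
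equivalence
$$F_{p+m}(Q;\sigma)\xrightarrow{\ \sim\ }F_m(Q/\sigma).$$
\end{lem}
\begin{proof}
Let $\Pi$ be the monoid of those endomorphisms of $R^p\oplus R^m$ under $R^p$
that become equivalences after group completion. Taking cofibers gives a
homomorphism $\Pi\to G=GL_m(R)$, whose fiber is the monoid
$U\simeq\Map(R^m,R^p)$ of shears. For any module $Q'$ the map
\begin{equation}\label{eq:shear}
\Map(R^m,Q')\times U\longrightarrow
\Map_{R^p/}(R^p\oplus R^m,R^p\oplus Q'),\qquad
(f,b)\mapsto(1\oplus f)\circ b,
\end{equation}
is an equivalence of right $U$-spaces. Taking $Q'=R^m$, we find that
$\Pi\otimes_U*\to G$ is an equivalence of left $\Pi$-spaces, where $\otimes$
denotes the two-sided bar construction. Hence
$X\otimes_\Pi G\simeq X\otimes_U*$ for every right $\Pi$-space $X$.

Now let $X=\Map_{R^p/}(R^p\oplus R^m,Q)\simeq Q^m$. Taking cofibers gives a
$G$-map
\begin{equation}\label{eq:induce}
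X\otimes_\Pi G\longrightarrow\Map(R^m,Q/\sigma),
\end{equation}
natural in $\sigma$. By \eqref{eq:shear}, it is an equivalence when $\sigma$
is an inclusion $R^p\to R^p\oplus Q'$. The monadic bar resolution writes every
module under $R^p$ as a geometric realization of such inclusions, and both
sides preserve realizations. So \eqref{eq:induce} is always an equivalence.

A point of $X$ is a frame if and only if its image in $\Map(R^m,Q/\sigma)$ is
one, by the five lemma. Restrict \eqref{eq:induce} to these components and
take $G$-orbits.
\end{proof}

\begin{prop}\label{prop:null}
If $v$ belongs to a basis of $A^{n+1}$, then the forgetful map
$F_{n+1}(A^{n+1};v)\to F_{n+1}(A^{n+1})$ is null-homotopic.
\end{prop}
\begin{proof}
Let the basis be $e_1,\dots,e_n,v$. The frame $C=R^{n+1}\to A^{n+1}$ with
columns $e_1,\dots,e_n,v-\sum e_i$ sends $u=(1,\dots,1)$ to $v$. The map
$C/u\to A^{n+1}/v$ is an equivalence, because both modules are grouplike and
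it is an equivalence after group completion. By Lemma~\ref{lem:quotient}, the
upper map in
$$\begin{CD}
F_{n+1}(C;u)@>>>F_{n+1}(A^{n+1};v)\\
@VVV@VVV\\
F_{n+1}(C)@>>>F_{n+1}(A^{n+1})
\end{CD}$$
is an equivalence. The lower left corner is contractible.
\end{proof}

Stabilization is induced by $D\mapsto D\oplus R$, and so factors through
$F_{n+1}(A^{n+1};e_{n+1})$. It is therefore null-homotopic, and the sequential
colimit of the spaces $F_n(A^n)$ is contractible. Thus $BGL(R)\simeq BGL(A)$.
Applying $\mathbb Z\times(-)^+$ gives the $K$-theory spaces of \cite{BDRR},
and completes the proof of Theorem~\ref{thm:main}(1).

\section{Unimodular sequences}\label{sec:unimodular}

In this section and the next we assume that $\asr B\leq s$. A sequence in a
right $B$-module is \emph{unimodular} if it is a basis of a free direct
summand.

\subsection{Stable rank with positive coefficients}
Say that a subset $T\subset B$ satisfies $(S_j)$ if for every unimodular
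vector $(a_0,\dots,a_m)$ with $m\geq j$ there are $t_1,\dots,t_j\in T$ such
that
$$(a_1+t_1a_0,\dots,a_j+t_ja_0,a_{j+1},\dots,a_m)$$
is unimodular.

\begin{lem}\label{lem:sr}
The set $B$ satisfies $(S_s)$, and $B_+$ satisfies $(S_{s+1})$.
\end{lem}
\begin{proof}
The first claim follows directly from the definition of $\asr$. For the
second, choose $b_1,\dots,b_s\in B$ so that every maximal left ideal
containing all the elements $(a_i-a_{s+1})+b_ia_0$ contains $a_0$. Choose
$r\in B_+$ with all $r+b_i\in B_+$, and put $t_i=r+b_i$ and $t_{s+1}=r$. A
maximal left ideal containing the entries of the new vector would contain
their differences, hence $a_0$, hence every $a_i$.
\end{proof}

\begin{rem}\label{rem:bass}
The hypothesis on $\asr B$ is used only through this lemma. For $T=B$,
condition $(S_s)$ is a standard reformulation of Bass' condition. So Bass'
stable rank suffices in Theorem~\ref{thm:main} whenever positive coefficients
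can be had at the cost of one more coordinate.
\end{rem}

\begin{lem}\label{lem:step}
Let $v$ be a unimodular vector in $N=e_0B\oplus\dots\oplus e_jB\oplus N'$,
where $(e_0,\dots,e_j)$ is unimodular. If $j\geq s$, there is a vector
$w=e_0+\sum_{i\geq1}e_it_i$ such that $(w,v)$ is unimodular. If $j\geq s+1$,
the $t_i$ can be taken in $B_+$.
\end{lem}
\begin{proof}
Write $v=\sum e_ia_i+v'$, and choose $\mu\colon N'\to B$ so that
$(-a_0,a_1,\dots,a_j,\mu(v'))$ is unimodular. Apply Lemma~\ref{lem:sr} to this
vector, and note that $v\equiv\sum_{i\geq1}e_i(a_i-t_ia_0)+v'$ modulo $wB$.
\end{proof}

If $N'=0$, choose a functional with $\lambda(v)=\lambda(w)=1$. Then
$N/vB\cong\ker\lambda\cong N/wB$ is free. Iterating gives Bass' cancellation
theorem in the form we need: \emph{the quotient of $B^n$ by a unimodular
sequence of length $k\leq n-s$ is free of rank $n-k$.} A basis of $B^n$ lifts
to one of $A^n$, so the same holds over $A$.

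\subsection{Sequences in a cone}
Let $\tau$ be a unimodular sequence in a $B$-module $N$, and let $V\subset N$.
Write $X(V;\tau)$ for the simplicial complex of finite subsets $\rho\subset V$
such that $(\tau,\rho)$ is unimodular. Van der Kallen \cite[Theorem 2.6]{vdK}
proved that
\begin{equation}\label{eq:vdk}
X(B^n;\tau)\text{ is $(n-s-k-1)$-connected when $\tau$ has length $k\geq0$.}
\end{equation}
(He treats ordered sequences. Ordering the vertices exhibits our complex as a
retract of his.) The next proof follows the pattern of his induction. The
additional point is to choose the hyperplanes so that they cut through a given
cone.

\begin{prop}\label{prop:cone}
Let $M\subset N$ be a free direct summand with basis $e_1,\dots,e_g$, let
$W=\sum e_iB_+$, and let $V\subset M$ be non-empty with $V+W\subset V$. Let
$\tau$ be a unimodular sequence of length $k\geq0$ in $N$.
\begin{enumerate}
\item The complex $X(V;\tau)$ is $(g-s-k-2)$-connected.
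\item Suppose that $(e_1,\dots,e_g,e)$ is unimodular, and that $V_1\subset M+e$
is non-empty with $V_1+W\subset V_1$. Then $X(V\cup V_1;\tau)$ is
$(g-s-k-1)$-connected.
\end{enumerate}
\end{prop}
\begin{proof}
We use the usual link argument. Let $Y$ be a full subcomplex of $X$. Suppose
that $Y\cap\Lk\rho$ is $(r-q)$-connected whenever $\rho$ is a simplex with
$q\geq1$ vertices, none of them in $Y$. Then $Y\to X$ is $r$-connected, since
$X$ is built from $Y$ by attaching the joins $\rho*(Y\cap\Lk\rho)$ along
$\partial\rho*(Y\cap\Lk\rho)$.

Call a functional $\lambda\colon N\to B$ \emph{slicing} if $M$ has a basis
$u,f,f_3,\dots,f_g$ with $\lambda(u)=0$, $\lambda(f)=1$ and $u\in\sum e_i+W$.
Any vector of $M$ can be moved into $W$ by adding $ur$ for some $r\in B_+$.
This has two consequences. First, $M'=M\cap\ker\lambda$ has a basis lying in
$W$, consisting of $u$ and vectors $f_i-f\lambda(f_i)+ur_i$. Second,
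$\lambda(W)=B$. Hence every level set of $\lambda$ in $V$ or in $V_1$ is
non-empty, and is stable under adding the $B_+$-span of this basis of $M'$.

Slicing functionals clearly exist if $g\geq2$. If $g\geq s+2$ and $v\in N$ is
unimodular, there is one with $\lambda(v)=1$. Indeed, Lemma~\ref{lem:step} for
the basis $\sum e_i,e_2,\dots,e_g$ gives $u=\sum e_i+\sum_{i\geq2}e_it_i$,
with $t_i\in B_+$, such that $(u,v)$ is unimodular. Applied again in $N/uB$,
it gives $f\in e_2+\sum_{i\geq3}e_iB$ such that $(u,f,v)$ is unimodular. We
may then prescribe $\lambda$ on these three vectors.

We now induct on $g$, proving (1) before (2). Both are vacuous for $g=0$.

\emph{Both parts, for $k\geq1$.} Write $\tau=(v,\tau')$. For $g\leq s+1$, the
only claim is that the complex in (2) is non-empty when $g=s+1$ and $k=1$.
This is Lemma~\ref{lem:step}, with $e_0$ any element of $V_1$. For $g\geq s+2$,
take a slicing functional with $\lambda(v)=1$, and let $Y$ be spanned by the
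vertices in $\ker\lambda$. Under the isomorphism $\ker\lambda\cong N/vB$, the
complex $Y$ is of the same kind as the given one, with $M'$ in place of $M$,
with $\tau'$ in place of $\tau$, and in (2) with $e-f\lambda(e)$ in place of
$e$. So is $Y\cap\Lk\rho$, with the sequence $(\tau',\rho)$. Since $g$ and $k$
have both dropped by one, induction and the link argument give the claim.

\emph{Part \textup{(1)}, for $k=0$.} We may assume that $g\geq s+1\geq2$. Take
any slicing functional, and let $Y$ be spanned by the vertices where $\lambda$
is $0$ or $1$. By (2) for $M'$ and $f$, the complex $Y$ is
$(g-s-2)$-connected, and $Y\cap\Lk\rho$ is $(g-s-2-q)$-connected.

\emph{Part \textup{(2)}, for $k=0$.} Let $Y=X(V;\emptyset)$. For a simplex
$\rho=\{v_1,\dots,v_q\}\subset V_1$, the module $M$ is a direct summand of
$N/v_1B$, and there $Y\cap\Lk\rho=X(V;v_2,\dots,v_q)$. This is
$(g-s-1-q)$-connected by (1), so the inclusion of $Y$ is $(g-s-1)$-connected.
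It is also null-homotopic, since $Y$ lies in the link of any element of $V_1$.
\end{proof}

\subsection{Interior elements}
Let $Q$ be a module with $Q^\gp\simeq A^n$.

\begin{defn}
An element $v\in Q$ is \emph{interior} if the image of the submodule
$$\Phi(v)=\{w\in\pi_0Q\mid w+w'=vr\text{ for some }w'\in\pi_0Q,\ r\in\Lambda\}$$
generates the group $\pi_0Q^\gp$. Let $S_p(Q)\subset Q^{p+1}$ be the space of
sequences of interior elements whose image in $\pi_0Q^\gp$ is unimodular.
Omitting entries makes $S_\bullet(Q)$ a semi-simplicial space.
\end{defn}

Adding any element to an interior element gives an interior element. Maps that
become equivalences after group completion preserve interior elements, and so
induce maps on $S_\bullet$.

\begin{cor}\label{cor:S}
If $Q$ has a frame of rank $n$, then $\|S_\bullet(Q)\|$ is
$(n-s-2)$-connected. If the invertible elements of $Q$ map onto $\pi_0Q^\gp$,
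then it is $(n-s-1)$-connected.
\end{cor}
\begin{proof}
A complex is weakly Cohen--Macaulay of dimension $d$ if it is
$(d-1)$-connected and links of $p$-simplices are $(d-p-2)$-connected. Let
$V\subset B^n$ be the image of the interior elements. In the first case, $V$
contains the sum of the columns of a frame, and is stable under adding their
$B_+$-span. By Proposition~\ref{prop:cone}, the complex $X=X(V;\emptyset)$ is
weakly Cohen--Macaulay of dimension $d=n-s-1$. In the second case every
element is interior, so $V=B^n$, and \eqref{eq:vdk} allows $d=n-s$.

Represent $Q$ by a simplicial set. In each simplicial degree, $S_\bullet(Q)$
is the semi-simplicial set of ordered simplices in a complete join over $X$,
that is, in a complex obtained by replacing each vertex of $X$ by a non-empty
set of copies. A complete join over $X$ is again weakly Cohen--Macaulay of
dimension $d$ \cite[Proposition 3.5]{HW}, and so its ordered simplices form a
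$(d-1)$-connected semi-simplicial set \cite[Proposition 2.14]{RWW}.
Realization in the simplicial direction preserves this connectivity.
\end{proof}

\section{Connectivity of the one-sided bar construction}\label{sec:connectivity}

We shall use three general facts. Colimits and cobase changes of
$j$-connected maps are $j$-connected. A semi-simplicial map that is
$(j-p)$-connected in each degree $p$ has $j$-connected realization
\cite[Lemma 2.4]{ERW}. Finally, if a $j$-connected map to $Z$ factors up to
homotopy through a $j$-connected space, then $Z$ is $j$-connected.

\subsection{Three semi-simplicial categories}
Let $Q^\gp\simeq A^n$. Consider the following categories of diagrams under
$R^{p+1}$ and over $Q$, in which $C\to Q$ and $D\to Q$ are frames of rank $n$:
\begin{align*}
\C_p&:\quad R^{p+1}\to C\to Q
 &&\text{with $R^{p+1}\to C$ in $S_p(C)$},\\
\D_p&:\quad R^{p+1}\rightarrowtail D\to Q
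 &&\text{with $R^{p+1}\to Q$ in $S_p(Q)$},\\
\E_p&:\quad R^{p+1}\rightarrowtail D\to C\to Q
 &&\text{with $R^{p+1}\to C$ in $S_p(C)$}.
\end{align*}
Omitting basis vectors of $R^{p+1}$ makes these into semi-simplicial
categories over $S_\bullet(Q)$. The square of forgetful maps
\begin{equation}\label{eq:square}
\begin{CD}
\|\E_\bullet\|@>>>\|\C_\bullet\|\\
@VVV@VVV\\
\|\D_\bullet\|@>>>F_n(Q)
\end{CD}
\end{equation}
commutes up to the homotopy given by the natural transformation $D\to C$.

\begin{lem}\label{lem:resolve}
\begin{enumerate}
\item The map $\|\C_\bullet\|\to F_n(Q)$ is $(n-s-1)$-connected.
\item The fiber of $|\D_p|\to S_p(Q)$ over $\sigma$ is
$F_n(Q;\sigma)\simeq F_{n-p-1}(Q/\sigma)$.
\item If $F_{n-p-1}(R^n/\sigma)$ is $(j-1)$-connected for all
$\sigma\in S_p(R^n)$, then $|\E_p|\to|\C_p|$ is $j$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\C_p\to\F_n(Q)$ is the left fibration classified by
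$C\mapsto S_p(C)$. So $\|\C_\bullet\|$ is the colimit over $\F_n(Q)$ of the
spaces $\|S_\bullet(C)\|$, which are $(n-s-2)$-connected by
Corollary~\ref{cor:S}. This proves (1). Taking classifying spaces commutes with
taking fibers over a space, so (2) follows from Lemma~\ref{lem:quotient}. For
(3), the functor $\E_p\to\C_p$ is a cocartesian fibration with fibers
$\F_n(C;\sigma)$. Hence $|\E_p|$ is a colimit over $\C_p$ of the spaces
$F_{n-p-1}(C/\sigma)$.
\end{proof}

\subsection{Commutative or cancellative rigs}
In this subsection $\Lambda$ is commutative or additively cancellative. Let
$Q^\times\subset Q$ be the submodule of invertible elements. Call $Q$
\emph{almost grouplike} if $QI\subset Q^\times$ for some dense ideal $I$. In
that case $Q^\times\simeq Q^\gp$, by Lemma~\ref{lem:dense}.

\begin{lem}\label{lem:almost}
Let $I$ be a dense ideal, possibly $\Lambda$, and let $n\geq2$. Then
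$I^{\oplus n}$ has a frame of rank $n$, and $I^{\oplus n}/\sigma$ is almost
grouplike for every $\sigma\in S_p(I^{\oplus n})$.
\end{lem}
\begin{proof}
Choose $x,y\in I$ with $\bar x-\bar y=1$. The vector
$u=(2x+y,x+2y,x+y,\dots,x+y)$ is interior, and $\bar u_1-\bar u_2=1$. So
$\bar u$ extends to a basis of $B^n$. Since $u$ is interior, adding suitable
multiples of $\bar u$ moves the other basis vectors into the image of
$I^{\oplus n}$. This gives a frame.

Let $v=(v_1,\dots,v_n)$ be a vertex of $\sigma$, and let
$\Phi_i\subset\Lambda$ be the right ideal of additive summands of elements of
$v_i\Lambda$. As $v$ is interior, there are $x_i,y_i\in\Phi_i$ with
$\bar x_i-\bar y_i=1$. If $\Lambda$ is cancellative, then $x_i=1+y_i$, so
$\Phi_i=\Lambda$. Thus under either hypothesis $\Phi_i$ is a dense two-sided
ideal, and so is $J=\Phi_1\cdots\Phi_nI$. Every element of $I^{\oplus n}J$ is
a sum of terms $e_iaz$ with $a\in\Phi_i$ and $z\in I$. If $a+a'=v_ir$, then
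$$e_iaz+\Big(e_ia'z+\sum_{l\neq i}e_lv_lrz\Big)=vrz$$
is an equation in $I^{\oplus n}$. Hence $e_iaz$ is invertible modulo $\sigma$.
\end{proof}

Taking $Q=A^n$ in the next result gives Theorem~\ref{thm:main}(3).

\begin{prop}\label{prop:optimal}
If $Q$ is almost grouplike and $Q^\gp\simeq A^n$, then $F_n(Q)$ is
$(n-s-1)$-connected.
\end{prop}
\begin{proof}
The submodule $Q^\times\simeq A^n$ has a frame, which settles the cases
$n\leq s$. We proceed by induction. Let $n\geq s+1$ and put $k=n-s-1$.

Consider first the modules $Q=I^{\oplus n}$, with $I$ dense, and $Q=A^n$. By
Lemma~\ref{lem:almost}, the quotients $Q/\sigma$ and $R^n/\sigma$ in
Lemma~\ref{lem:resolve} are almost grouplike. For $p\leq k$ their group
completions are free of rank $n-p-1$. By induction, their spaces of frames are
$(k-p-1)$-connected; for $p>k$ this says nothing. Therefore
\begin{equation}\label{eq:conn}
|\E_p|\to|\C_p|\quad\text{and}\quad|\D_p|\to S_p(Q)
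\quad\text{are $(k-p)$-connected.}
\end{equation}

\emph{Step 1: $F_n(I^{\oplus n})$ is $(k-1)$-connected.} By
Corollary~\ref{cor:S}, $\|S_\bullet(I^{\oplus n})\|$ is $(k-1)$-connected, and
by \eqref{eq:conn} so is $\|\D_\bullet\|$. The map
$\|\E_\bullet\|\to F_n(I^{\oplus n})$ is $k$-connected by \eqref{eq:conn} and
Lemma~\ref{lem:resolve}(1), and it factors through $\|\D_\bullet\|$ by
\eqref{eq:square}.

\emph{Step 2: $F_n(A^n)$ is $k$-connected.} Take $Q=A^n$, and form the
semi-simplicial space
$$P_p=|\D_p|\amalg_{|\E_p|}|\C_p|$$
over $S_p(Q)$. We claim that its fiber $P(\sigma)$ over any
$\sigma=(v_0,\dots,v_p)$ is $(k-p)$-connected.

Choose $\lambda\colon B^n\to B$ with $\lambda(v_i)=1$ for all $i$. Its kernel
is isomorphic to $B^n/v_0B$, and so is free of rank $n-1$. In a suitable
basis, the matrix of $\sigma$ therefore has first row $(1,\dots,1)$. After
adding suitable multiples of this row to the others, all entries lie in
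$1+B_+$. Lifting them to $1+\Lambda$ gives an object
$$R^{p+1}\xrightarrow{\ \tilde\sigma\ }C\longrightarrow Q$$
of $\C_p$ over $\sigma$ for which $C/\tilde\sigma$ is grouplike. Thus
$C/\tilde\sigma\to Q/\sigma$ is an equivalence.

Colimits of spaces commute with taking fibers, so $P(\sigma)$ is the pushout
of the fibers
$$F_n(Q;\sigma)\longleftarrow|\E_p|_\sigma\longrightarrow|\C_p|_\sigma.$$
The space $F_n(C;\tilde\sigma)$ maps to the middle term. Its map to the left
term is an equivalence by Lemma~\ref{lem:quotient}, and its map to the right
term is constant at $C$. Hence $F_n(Q;\sigma)\to P(\sigma)$ factors up to
homotopy through a point. By \eqref{eq:conn} it is also a cobase change of a
$(k-p)$-connected map. This proves the claim.

It follows that $\|P_\bullet\|\to\|S_\bullet(A^n)\|$ is $(k+1)$-connected. The
target is $k$-connected by Corollary~\ref{cor:S}, and hence so is the source.
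By \eqref{eq:square}, the $k$-connected map $\|\C_\bullet\|\to F_n(A^n)$
factors through $\|P_\bullet\|$.

\emph{Step 3: the general case.} Suppose that $QI\subset Q^\times$ with $I$
dense. Let $\mathcal A$ be the category of arrows $D\to C$ in $\F_n(Q)$ whose
matrices have entries in $I$. The target functor $\mathcal A\to\F_n(Q)$ is a
cocartesian fibration with fibers $\F_n(I^{\oplus n})$, so
$|\mathcal A|\to F_n(Q)$ is $k$-connected by Step 1. This map is homotopic to
the one induced by the source functor. The latter factors through
$F_n(Q^\times)\simeq F_n(A^n)$, which is $k$-connected by Step 2.
\end{proof}

\subsection{Arbitrary rigs}
For general $\Lambda$ the ideals $\Phi_i$ are only right ideals, and we need a
wider class of modules. Call $Q$ \emph{weakly grouplike} if the
$\Lambda$-module $\pi_0Q$ is generated by its invertible elements together
with finitely many elements $z_i$ of the following kind: $z_ix_i$ and $z_iy_i$
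are invertible for some $x_i,y_i\in\Lambda$ with $\bar x_i-\bar y_i=1$.

This class contains $A^n$, and is closed under passing from $Q$ to $Q/\sigma$.
It contains $R^n/\sigma$ for $\sigma\in S_p(R^n)$: take $z_i=e_i$, and take
$x_i,y_i\in\Phi_i$ as in the proof of Lemma~\ref{lem:almost}. The invertible
elements of a weakly grouplike module map onto $\pi_0Q^\gp$, since
$z_ix_i-z_iy_i$ maps to $\bar z_i$. In particular, all its elements are
interior.

\begin{lem}\label{lem:two}
Let $Q$ be weakly grouplike, with $Q^\gp\simeq A^n$ and $n\geq s+2$. Then
$F_n(Q;\sigma)\to F_n(Q)$ is null-homotopic for every $\sigma\in S_1(Q)$.
\end{lem}
\begin{proof}
Write $\sigma\preceq\sigma'$ if the map for $\sigma$ factors up to homotopy
through the map for $\sigma'$. For $h\in GL_2(R)$, pushout along $h$ gives a
functor $\F_n(Q;\sigma h)\to\F_n(Q;\sigma)$. Each frame maps naturally to its
pushout, so $\sigma h\preceq\sigma$. Under Lemma~\ref{lem:quotient}, this
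functor corresponds to $Q/\sigma h\to Q/\sigma$. If the entries of $h$ lie in
$1+\Lambda$, then $R^2/h$ is grouplike with trivial group completion, so it is
zero. In that case $Q/\sigma h\to Q/\sigma$ is an equivalence, and we also have
$\sigma\preceq\sigma h$.

Let $\sigma=(v,w)$, let $z,x,y$ be one of the triples $z_i,x_i,y_i$, and put
$$g=\begin{bmatrix}x&y\\1&1\end{bmatrix},\qquad
t=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad\text{so that}\qquad
tg=\begin{bmatrix}1+x&1+y\\1&1\end{bmatrix}.$$
These matrices are weakly invertible. The row $(z,0)g=(zx,zy)$ has entries in
the $B$-module $\pi_0Q^\times$, so we can form
$\epsilon=(z,0)-(zx,zy)\bar g^{-1}$. Then $\epsilon g=0$, and hence
$\bar\epsilon=0$. We obtain
$$\sigma\preceq\sigma tg=(\sigma t+\epsilon)g\preceq\sigma t+\epsilon.$$
The last pair is again in $S_1(Q)$, and its first entry is $v+z$ plus an
invertible element.

Repeating this for all $i$, we get $\sigma\preceq(v',w')$, where every $z_i$
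is a summand of $v'$. Then $Q/v'$ is grouplike, so it is equivalent to
$A^{n-1}$, and the image of $w'$ belongs to a basis. By
Lemma~\ref{lem:quotient} and Proposition~\ref{prop:null}, the map
$F_n(Q;v',w')\to F_n(Q;v')$ is null-homotopic.
\end{proof}

Theorem~\ref{thm:main}(2) is the case $Q=A^n$ of the following result.

\begin{prop}
If $Q$ is weakly grouplike, $Q^\gp\simeq A^n$ and $n\geq s+3(k+1)$, then
$F_n(Q)$ is $k$-connected.
\end{prop}
\begin{proof}
A basis of $Q^\gp$ lifts to $Q$, which settles $k=-1$. Let $k\geq0$, and
assume the result for smaller values. Call a map \emph{$k$-trivial} if its
composite with every map from $S^k$ is null-homotopic.

\emph{Claim.} Let $Q'$ be weakly grouplike with $Q'^{\gp}\simeq A^m$, where
$m\geq s+3k+2$. A map $\phi\colon F_m(Q')\to Z$ is $k$-trivial if its
restriction to $F_m(Q';v)$ is $k$-trivial for every $v\in S_0(Q')$.

To prove this, form the square \eqref{eq:square} for $Q'$. We have
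$m-1\geq s+3k$, and $m-p-1\geq s+3(k-p+1)$ for $p\geq1$. By induction, the
spaces of frames in parts (2) and (3) of Lemma~\ref{lem:resolve} are
$(k-1)$-connected for $p=0$, and $(k-p)$-connected for $p\geq1$. Hence
$\|\E_\bullet\|\to F_m(Q')$ is $k$-connected, and every map $S^k\to F_m(Q')$
lifts up to homotopy to $\|\D_\bullet\|$.

Now attach a $(k+1)$-cell to $|\D_0|$, over $S_0(Q')$, along each map from
$S^k$ to a fiber $F_m(Q';v)$. Leave the other degrees unchanged. The resulting
semi-simplicial space $D'_\bullet$ maps to $S_\bullet(Q')$ by a map that is
$(k+1-p)$-connected in degree $p$. By Corollary~\ref{cor:S}, $\|D'_\bullet\|$
is $k$-connected. The hypothesis on $\phi$ says that $\|\D_\bullet\|\to Z$
extends over the new cells, and the claim follows.

For $v\in S_0(Q)$, apply the claim to $Q'=Q/v$ and the map
$F_{n-1}(Q/v)\simeq F_n(Q;v)\to F_n(Q)$. By Lemma~\ref{lem:quotient}, the
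restrictions to be checked are the maps $F_n(Q;v,w)\to F_n(Q)$, and these are
null-homotopic by Lemma~\ref{lem:two}. So $F_n(Q;v)\to F_n(Q)$ is $k$-trivial
for every $v$. Applying the claim to $Q'=Q$ shows that the identity of
$F_n(Q)$ is $k$-trivial. As $F_n(Q)$ is $(k-1)$-connected by induction, it is
$k$-connected.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

Let $d=s-1$ and $X=\mathbb{RP}^d$. Let $B$ be the ring of even real polynomial
functions on $S^d$, regarded as functions on $X$. It is noetherian of
dimension $d$, so $\asr B\leq s$. Let $\Lambda_s\subset B$ be the discrete rig
of non-negative functions. Its ring spectrum $A$ is the Eilenberg--Mac\,Lane
spectrum of $B$.

\begin{prop}\label{prop:sharp}
For $R=\Lambda_s$ and $n\geq s$, the space $F_n(A^n)$ is not
$(n-s)$-connected.
\end{prop}
\begin{proof}
The category $\F_n(A^n)$ is the preorder on $GL_n(B)$ in which $g\leq g'$
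means that $g(x)\mathbb R^n_{\geq0}\subset g'(x)\mathbb R^n_{\geq0}$ for all
$x\in X$. Define
$$\theta\colon X\times F_n(A^n)\longrightarrow\mathbb R^n\smallsetminus0$$
by sending $(x,g)$ to the sum of the columns of $g(x)$, and extending affinely
over the simplices of the nerve. The value $0$ is avoided because, on each
simplex, all the vectors involved are non-zero and lie in the largest cone.

Put $k=n-s$. Let $\rho\in GL_s(B)\subset GL_n(B)$ be the reflection
$\rho(x)=1-2xx^T$. Let $\Sigma\cong S^k$ be the join of the $k+1$ two-point
subsets
$$\{e_1,\rho e_1\},\quad\{\pm e_{s+1}\},\quad\dots,\quad\{\pm e_n\}$$
of $B^n$. Evaluation and affine extension give
$\psi\colon X\times\Sigma\to\mathbb R^n\smallsetminus0$. The map
$x\mapsto\rho(x)e_1$ takes the open top cell of $X$ homeomorphically onto
$S^d\smallsetminus\{e_1\}$, and takes the rest to $e_1$. So for
$y\in S^d\smallsetminus\{e_1\}$ the ray through $(y,1,\dots,1)$ has exactly
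one preimage under $\psi$, and $\psi/|\psi|$ is a local homeomorphism there.
Thus $\psi/|\psi|\colon X\times\Sigma\to S^{n-1}$ has degree one modulo $2$.

We next lift $\psi$ through $\theta$. For a simplex $\sigma$ of $\Sigma$ with
$q$ vertices, choose a pointwise orthogonal matrix $h_\sigma\in GL_n(B)$ whose
first $q$ columns are these vertices. For any $\delta>0$ there is a real
matrix $b\in GL_n(\mathbb R)$ such that the cone $b\mathbb R^n_{\geq0}$ lies
within angle $\delta$ of $\mathbb R^q_{\geq0}\times0$, and contains its
non-zero vectors in its interior. To find one, add $n-q$ generators close to
$e_1$, and then enlarge the resulting simplicial cone slightly.

Choose such matrices $b_\sigma$ in order of decreasing dimension, and put
$g_\sigma=h_\sigma b_\sigma$. Since the $h_\sigma(x)$ preserve angles, taking
$\delta$ small enough at each stage ensures that $g_\tau\leq g_\sigma$
whenever $\tau\subset\sigma$. This defines a map $f\colon\Sigma\to F_n(A^n)$
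on the barycentric subdivision. On $\{x\}\times\sigma$, both $\psi$ and
$\theta\circ(1\times f)$ take values in the convex set
$g_\sigma(x)\mathbb R^n_{\geq0}\smallsetminus0$. Hence these two maps are
homotopic.

If $f$ were null-homotopic, then $\psi$ would factor up to homotopy through
the projection $X\times\Sigma\to X$. This projection kills the fundamental
class modulo $2$, also when $k=0$, contradicting the degree computation.
\end{proof}

Thus $c_n$ is not $(n-s+1)$-connected for any $n\geq s$. By
Theorem~\ref{thm:main}(3), this also forces $\asr B=s$. The proof of
Theorem~\ref{thm:main} is complete.

\begin{rem}\label{rem:infinite}
For the discrete commutative rig $\prod_{s\geq1}\Lambda_s$, the preorder of
frames of rank $n$ maps onto the one for $\Lambda_n$, which is disconnected by
Proposition~\ref{prop:sharp}. So for this rig no $c_n$ with $n\geq1$ is
surjective on fundamental groups, although the colimit of the $c_n$ is an
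equivalence.
\end{rem}

\begin{thebibliography}{BDRR1}

\bibitem[BDRR]{BDRR} N.~A. Baas, B.~I. Dundas, B.~Richter and J.~Rognes,
\emph{Stable bundles over rig categories}, J. Topol. \textbf{4} (2011),
623--640; arXiv:0909.1742.

\bibitem[BDRR1]{BDRR1} N.~A. Baas, B.~I. Dundas, B.~Richter and J.~Rognes,
\emph{Ring completion of rig categories}, J. Reine Angew. Math. \textbf{674}
(2013), 43--80.

\bibitem[BDR]{BDR} N.~A. Baas, B.~I. Dundas and J.~Rognes,
\emph{Two-vector bundles and forms of elliptic cohomology}, London Math. Soc.
Lecture Note Ser. \textbf{308} (2004), 18--45.

\bibitem[B]{Bass} H.~Bass, \emph{$K$-theory and stable algebra},
Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[ERW]{ERW} J.~Ebert and O.~Randal-Williams,
\emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019),
2099--2150.

\bibitem[GGN]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus,
\emph{Universality of multiplicative infinite loop space machines},
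Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem[G]{G} D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel
Quillen)}, Lecture Notes in Math. \textbf{551} (1976), 217--240.

\bibitem[HW]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class
groups of $3$-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Homology stability for linear
groups}, Invent. Math. \textbf{60} (1980), 269--295.

\bibitem[MKV]{MKV} B.~A. Magurn, W.~van der Kallen and L.~N. Vaserstein,
\emph{Absolute stable rank and Witt cancellation for noncommutative rings},
Invent. Math. \textbf{91} (1988), 525--542.

\bibitem[RWW]{RWW} O.~Randal-Williams and N.~Wahl, \emph{Homological stability
for automorphism groups}, Adv. Math. \textbf{318} (2017), 534--626.

\end{thebibliography}
\end{document}
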